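\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\B}{\mathcal B}
\newcommand{\emb}{\hookrightarrow}

\begin{document}

\title{Embeddings of Lipschitz spaces in the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the logarithmic Lipschitz spaces $\Lip^{(\alpha,-b)}_{p,q}(\R^d)$ for all $0<p\le\infty$ and prove:
\begin{enumerate}
\item Necessary and sufficient conditions for embeddings from Lipschitz into Besov spaces, from Besov into Lipschitz spaces, and between Lipschitz spaces, with all endpoints included;
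\item A Littlewood--Paley description for $p\le1$ and non-integer $\alpha>d(1/p-1)$, which gives $\Lip^{(\alpha,0)}_{p,\infty}=F^\alpha_{p,2}$;
\item The sharp Ulyanov inequality, with no additional factor, for moduli of smoothness of non-integer order in $L_p$, $p\le1$.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The condition
\[
\|\Delta_h^\alpha f\|_{L_p(\R^d)}\le C|h|^\alpha
\]
describes the Sobolev space $H^\alpha_p$ when $1<p<\infty$. For $\alpha=1$ it describes $\mathrm{BV}$ when $p=1$ and the Lipschitz functions when $p=\infty$. Relaxing it by a logarithm leads to the spaces $\Lip^{(\alpha,-b)}_{p,q}$, whose best known appearance is the Br\'ezis--Wainger embedding \cite{BW}
\[
H^{1+d/p}_p\emb\Lip^{(1,-1+1/p)}_{\infty,\infty},\qquad 1<p<\infty .
\]
All spaces are defined in Section 2, and they are taken over $\R^d$ unless indicated otherwise.

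Following work on $\alpha=1$ by Haroske \cite{Ha} and by Cobos and Dom\'inguez \cite{CD}, Dom\'inguez, Haroske and Tikhonov \cite[Theorems 4.1 and 4.4]{DHT} proved that for $1<p<\infty$ and $b>1/q$
\begin{equation}\label{old1}
B^{\alpha,-b+1/\min\{2,p,q\}}_{p,q}\emb\Lip^{(\alpha,-b)}_{p,q}\emb B^{\alpha,-b+1/\max\{2,p,q\}}_{p,q},
\end{equation}
and, for $1\le p_0<p<p_1\le\infty$,
\begin{equation}\label{old2}
B^{\alpha+d/p_0-d/p,\,-b+1/\min\{p,q\}}_{p_0,q}\emb\Lip^{(\alpha,-b)}_{p,q}\emb B^{\alpha+d/p_1-d/p,\,-b+1/\max\{p,q\}}_{p_1,q}.
\end{equation}
They also gave versions with a shifted fine index. Later Dom\'inguez and Tikhonov \cite{DT2} identified these Lipschitz spaces as truncated Triebel--Lizorkin spaces. They refined \eqref{old1} and \eqref{old2} as part of a general embedding theory for truncated spaces.

That identification requires $1<p<\infty$, and outside this range the picture has been incomplete. For $p=1$, \cite[Theorem 5.5]{DHT} gives
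\begin{equation}\label{old3}
\Lip^{(\alpha_0,-b)}_{1,q}\emb\Lip^{(\alpha_1,-b-1/p)}_{p,q},\qquad \alpha_0-d=\alpha_1-d/p,\quad 1<p<\infty,
\end{equation}
and removes the loss $1/p$ only when $d\ge2$, $\alpha_0\in\N$ and $\alpha_1\le\alpha_0-1$. The same loss occurs in the Ulyanov inequalities of Kolomoitsev and Tikhonov \cite{KT1,KT2}. Further endpoint results are in \cite{DT1}. Lipschitz spaces with $p<1$ are not treated in \cite{DHT}.

Our purpose is to decide every such embedding. Let $X_i$, $i=0,1$, be one of the spaces
\[
B^{\alpha_i,-b_i}_{p_i,q_i},\qquad \Lip^{(\alpha_i,-b_i)}_{p_i,q_i},\qquad 0<p_i,q_i\le\infty,
\]
at least one of $X_0,X_1$ being a Lipschitz space. The only restrictions are those of Section 2.1, which make the spaces meaningful. Put $\sigma_i=\alpha_i-d/p_i$. Call a Lipschitz space \emph{singular} if $p<1$ and $\alpha\in\N$, and \emph{regular} otherwise. When $p_0\le p_1$ and $\sigma_0=\sigma_1$, attach to $X_i$ a triple $(\gamma_i,r_i,u_i)$ as follows.

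\begin{enumerate}[(a)]
\item A Besov space gets the triple $(-b_i,q_i,q_i)$. So does $X_0$ if it is singular, and so does $X_1$ if both spaces are singular and $p_0=p_1$.
\item In all other cases $\gamma_i=1/q_i-b_i$. We set $r_i=q_i$ if $\gamma_i<0$ and $r_i=u_i$ if $\gamma_i=0$. The index $u_i$ is read from the table
\[
\begin{array}{c|l|c|c}
 & & p_0=p_1 & p_0<p_1\\ \hline
u_0 & 1<p_0<\infty,\ \text{ or }\ p_0\le1,\ \alpha_0\notin\N & \max\{p_0,2\} & p_0\\
 & p_0=1,\ \alpha_0\in\N,\ d\ge2 & \infty & 1\\
 & p_0=1,\ \alpha_0\in\N,\ d=1 & \infty & \infty\\
 & p_0=\infty & \infty & \text{--}\\ \hline
u_1 & p_1<\infty & \min\{p_1,2\} & p_1\\
 & p_1=\infty & 1 & 1
\end{array}
\]
\item The table is overruled, and $u_0=u_1=\infty$, when both spaces are regular Lipschitz spaces and either $p_0=p_1$, or $d=1$, $p_0=1$, $p_1=\infty$ and $\alpha_0\in\N$.
\end{enumerate}

\begin{thm}\label{main}
The embedding $X_0\emb X_1$ holds if and only if $p_0\le p_1$ and either $\sigma_0>\sigma_1$, or $\sigma_0=\sigma_1$ and the number
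\[
\delta=\gamma_0-\gamma_1-\Big(\frac1{u_1}-\frac1{u_0}\Big)_+
\]
satisfies
\begin{equation}\label{cond}
\delta>0,\qquad\text{or}\qquad \delta=0\ \text{ and }\ r_0\le r_1.
\end{equation}
\end{thm}

For $1<p_0,p_1<\infty$ this recovers \eqref{old1}, \eqref{old2} and their sharpness, and we claim nothing beyond \cite{DHT,DT2} there. Here are some consequences at the endpoints, for $b>1/q$. If $0<p\le1$, then
\[
\Lip^{(\alpha,-b)}_{p,q}\emb B^{\alpha,-b+\beta}_{p,q}\iff
\beta\le\begin{cases}1/\max\{2,q\},&\alpha\notin\N,\\ 0,&\alpha\in\N.\end{cases}
\]
For $p=1$ the embedding with $\beta=0$ is recorded in \cite[Remark 4.2]{DHT}. If $1<p_1\le\infty$, then
\[
\Lip^{(\alpha,-b)}_{1,q}\emb B^{\alpha-d+d/p_1,-b+\beta}_{p_1,q}\iff
\beta\le\begin{cases}1/\max\{1,q\},&d\ge2\text{ or }\alpha\notin\N,\\ 0,&d=1\text{ and }\alpha\in\N.\end{cases}
\]
In the setting of \eqref{old3},
\begin{equation}\label{new3}
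\Lip^{(\alpha_0,-b)}_{1,q}\emb\Lip^{(\alpha_1,-b-\beta)}_{p,q}\iff
\beta\ge\begin{cases}0,&d\ge2\text{ or }\alpha_0\notin\N,\\ 1/p,&d=1\text{ and }\alpha_0\in\N.\end{cases}
\end{equation}
So the loss in \eqref{old3} is needed only for integer orders on the line.

The reason why non-integer orders behave better is simple. The modulus $\omega_\alpha$ involves both steps $h$ and $-h$, so it controls both the left and the right fractional derivative. If $\alpha\notin\N$, these two derivatives determine the analytic and antianalytic parts of $|D|^\alpha f$. Thus on each line an $L_p$ condition becomes a Hardy space condition. Section 4 turns this into $d$-dimensional estimates, even for $\alpha\le d(1/p-1)$, where the spaces need not consist of distributions. For integer orders and $p<1$ there is no such gain, as box splines show.

Section 3 collects facts on sequence spaces. Sufficiency in Theorem \ref{main} and the Ulyanov inequality are proved in Section 5. Section 6 contains the Littlewood--Paley description, and necessity is proved in Section 7. Periodic spaces are not considered.

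\section{Preliminaries}

\subsection{Function spaces}
We write $\|\cdot\|_p$ for the quasi-norm of $L_p$. We put $\bar p=p$ if $p<\infty$ and $\bar p=1$ if $p=\infty$. An order $\alpha$ is \emph{admissible} for $p$ if $\alpha\in\N$ or $\alpha>(1/p-1)_+$. For such $\alpha$ the operators
\[
\Delta^\alpha_hf(x)=\sum_{j\ge0}(-1)^j\binom\alpha j f(x+(\alpha-j)h)
\]
are uniformly bounded on $L_p$. As in \cite{DHT,KT1},
\[
\omega_\alpha(f,t)_p=\sup\{\|\Delta_h^\alpha f\|_p:\ h\in\R^d,\ |h|\le t\}.
\]
Let $\alpha$ be admissible and $b>1/q$ ($b\ge0$ if $q=\infty$). The space $\Lip^{(\alpha,-b)}_{p,q}$ is defined by the quasi-norm
\[
\|f\|_p+\Big(\int_0^1\big(t^{-\alpha}(1-\log t)^{-b}\omega_\alpha(f,t)_p\big)^q\frac{dt}t\Big)^{1/q}.
\]
The condition on $b$ is that of \cite{DHT}; it says that the space contains the Schwartz class $\mathcal S$. For sequences indexed by $j\ge0$ put
\[
\|a\|_{\ell(b,q)}=\|((1+j)^{-b}a_j)_j\|_{\ell_q}.
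\]
Since $\omega_\alpha$ is monotone in $t$,
\begin{equation}\label{disc}
\|f\|_{\Lip^{(\alpha,-b)}_{p,q}}\asymp\|w(f)\|_{\ell(b,q)},\qquad w_n(f)=\|f\|_p+2^{n\alpha}\omega_\alpha(f,2^{-n})_p.
\end{equation}

Fix a smooth radial $\varphi_0$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. For $j\ge1$ let $\varphi_j(\xi)=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)$, and let $S_n=\sum_{j\le n}\varphi_j(D)$. On the annulus $\frac34 2^j<|\xi|<2^j$ we have $\varphi_j=1$, and the other $\varphi_i$ vanish there.

For $p\ge1$ and $s,b\in\R$, the Besov space $B^{s,-b}_{p,q}$ is defined by the quasi-norm $\|(2^{js}\|\varphi_j(D)f\|_p)\|_{\ell(b,q)}$. For $p<1$ we take $s>0$ and use
\begin{equation}\label{besmod}
\|f\|_p+\|(2^{js}\omega_m(f,2^{-j})_p)\|_{\ell(b,q)},\qquad m\in\N,\quad m>s.
\end{equation}
For $s>d(1/p-1)_+$ the two expressions are equivalent. If in Theorem \ref{main} the space $X_1$ is a Besov space with $\alpha_1\le0$, we assume $\alpha_0>d(1/p_0-1)$, so that $X_0$ consists of distributions. This is automatic for $p_0\ge1$.

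We use the following classical embeddings. For $1\le p_0<p<p_1\le\infty$,
\begin{equation}\label{class}
\begin{gathered}
B^\alpha_{p,\min\{p,2\}}\emb H^\alpha_p\emb B^\alpha_{p,\max\{p,2\}},\\
B^{\alpha+d/p_0-d/p}_{p_0,p}\emb H^\alpha_p\emb B^{\alpha+d/p_1-d/p}_{p_1,p};
\end{gathered}
\end{equation}
see \cite{T1,Ja,Fr}. For $d\ge2$, $k\in\N$ and $1<p_1<d/(d-1)$, Kolyada \cite{Ko} proved
\begin{equation}\label{kol}
W^k_1\emb B^{k-d+d/p_1}_{p_1,1}.
\end{equation}

\subsection{Band-limited functions}
Let $\B_n$ be the set of bounded functions in $L_p$ with spectrum in $\{|\xi|\le2^{n+1}\}$; the exponent $p$ will be clear from the context. Let $E_n(f)_p$ be the $L_p$-distance from $f$ to $\B_n$. For $|\zeta|=1$, the derivative $D^\alpha_\zeta$ has symbol $(i\xi\cdot\zeta)^\alpha$. Cutting off this symbol gives
\begin{equation}\label{kappa}
D^\alpha_\zeta P(x)=2^{n\alpha}\int_\R\kappa(y)P(x-2^{-n}y\zeta)\,dy,\qquad P\in\B_n,
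\end{equation}
with a fixed kernel satisfying $|\kappa(y)|\lesssim(1+|y|)^{-1-\alpha}$. Put
\[
N(P)=N_{\alpha,p}(P)=\sup_{|\zeta|=1}\|D^\alpha_\zeta P\|_p,\qquad \|P\|_{\alpha,p}=\|P\|_p+N(P).
\]
Then $\|P\|_{\alpha,p}\asymp\|P\|_{H^\alpha_p}$ for $1<p<\infty$, and $\|P\|_{k,1}\asymp\|P\|_{W^k_1}$ for $k\in\N$.

For admissible $\alpha$, $P\in\B_n$, $0<t\le2^{-n}$ and $p\le p_1$, we have (see \cite{KT1})
\begin{align}
E_n(f)_p&\lesssim\omega_\alpha(f,2^{-n})_p,\label{jack}\\
\|P\|_{p_1}&\lesssim2^{n(d/p-d/p_1)}\|P\|_p,\label{nik}\\
\|\Delta^\alpha_{t\zeta}P\|_p&\asymp t^\alpha\|D^\alpha_\zeta P\|_p.\label{nsb}
\end{align}
These are the inequalities of Jackson, Nikol'skii and Nikol'skii--Stechkin--Boas. In \eqref{nsb} the same $\zeta$ appears on both sides; the quotient of the two symbols is a smooth non-vanishing function of $t\xi\cdot\zeta\in(-2\pi,2\pi)$. In particular, we have Bernstein's inequality $N(P)\lesssim2^{n\alpha}\|P\|_p$.

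Given $f\in L_p$, choose $P_n\in\B_n$ with $\|f-P_n\|_p\le2E_n(f)_p$. By \eqref{jack} and \eqref{nsb},
\begin{gather}
\|f-P_n\|_p+2^{-n\alpha}N(P_n)\lesssim\omega_\alpha(f,2^{-n})_p,\label{real1}\\
w_n(f)\lesssim2^{n\alpha}\|f-P\|_p+\|P\|_{\alpha,p}\qquad\text{for every }P\in\B_n.\label{real2}
\end{gather}
We also use the standard description, valid for $s>0$ and all $p$,
\begin{equation}\label{besdec}
\|f\|_{B^{s,-b}_{p,q}}\asymp\inf\Big\{\|(2^{js}\|g_j\|_p)\|_{\ell(b,q)}:\ f=\sum_{j\ge0} g_j,\ g_j\in\B_j\Big\}.
\end{equation}

\section{Sequence spaces}

Let $I_k=\{2^k-1,\dots,2^{k+1}-2\}$, and define
\begin{align*}
\|a\|_{\lambda_u(b,q)}&=\big\|\big(\|(a_j)_{j\le n}\|_{\ell_u}\big)_n\big\|_{\ell(b,q)},\\
\|a\|_{T(\gamma,r,u)}&=\big\|\big(2^{k\gamma}\|a\|_{\ell_u(I_k)}\big)_k\big\|_{\ell_r}.
\end{align*}
The latter are the block norms underlying the truncated Besov spaces of \cite{DT2}. We write $a^\sharp_n=\sup_j2^{-\varepsilon|n-j|}|a_j|$, where $\varepsilon>0$ is small and depends only on the parameters. For $\eta,\rho>0$ and $\varepsilon<\eta$ we have $\|(2^{-\eta|n-j|}a_j)_j\|_{\ell_\rho}\lesssim a_n^\sharp$.

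\begin{lem}\label{seq}
\begin{enumerate}[\upshape(i)]
\item $\|a^\sharp\|_{\ell(b,q)}\lesssim\|a\|_{\ell(b,q)}$.
\item $\ell(b,q)=T(-b,q,q)$ and $\lambda_u(0,\infty)=T(0,u,u)$. If $b>1/q$, then $\lambda_u(b,q)=T(1/q-b,q,u)$.
\item The inequality $\|a\|_{T(\gamma_1,r_1,u_1)}\lesssim\|a\|_{T(\gamma_0,r_0,u_0)}$ holds for all sequences, or equivalently for all finitely supported non-negative ones, if and only if \eqref{cond} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use $(1+n)^{-b}\le(1+j)^{-b}(1+|n-j|)^{|b|}$ and bound the supremum by the $\ell_q$-sum.

(ii) The first two identities are clear. For the third, $A_n=\|(a_j)_{j\le n}\|_{\ell_u}$ is non-decreasing, so $\|A\|_{\ell(b,q)}\asymp\|(2^{k(1/q-b)}A_{2^{k+1}-2})_k\|_{\ell_q}$. Since $1/q-b<0$, Hardy's inequality allows us to replace $A_{2^{k+1}-2}$ by $\|a\|_{\ell_u(I_k)}$.

(iii) The identity map $\ell_{u_0}(I_k)\to\ell_{u_1}(I_k)$ has norm $2^{k(1/u_1-1/u_0)_+}$. So the inequality holds exactly when multiplication by $(2^{-k\delta})_k$ maps $\ell_{r_0}$ boundedly into $\ell_{r_1}$.
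\end{proof}

In the setting of Theorem \ref{main}, put
\begin{equation}\label{Y}
Y_i=\ell(b_i,q_i)\ \text{ under rule (a)},\qquad Y_i=\lambda_{u_i}(b_i,q_i)\ \text{ otherwise}.
\end{equation}
By Lemma \ref{seq}, condition \eqref{cond} means that $Y_0\emb Y_1$. The lemma also shows that the validity of $\lambda_u(b_0,q_0)\emb\lambda_u(b_1,q_1)$ does not depend on $u$.

\section{Fractional differences and Hardy spaces}

\subsection{Restriction to lines}
Let $\mathrm H^p(\R)$ denote the real Hardy space. Recall from \cite{T1} that $\|P\|_{\dot F^\alpha_{p,2}(\R)}\asymp\||D|^\alpha P\|_{\mathrm H^p(\R)}$, and that multipliers satisfying Mikhlin's conditions of all orders are bounded on $\mathrm H^p(\R)$.

\begin{lem}\label{hardy}
Let $0<p\le1$ and let $\alpha\notin\N$ be admissible. For band-limited $P\in L_p(\R)$,
\[
\|D^\alpha_{1}P\|_p+\|D^\alpha_{-1}P\|_p\asymp\||D|^\alpha P\|_{\mathrm H^p(\R)},
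\]
with constants independent of the spectrum of $P$.
\end{lem}

\begin{proof}
By \eqref{nik}, $P\in L_2$. Define $g_\pm\in L_2$ by $\widehat{g_\pm}=|\xi|^\alpha\chi_{\{\pm\xi>0\}}\widehat P$. Then
\[
D^\alpha_1P=e^{i\pi\alpha/2}g_++e^{-i\pi\alpha/2}g_-,\qquad D^\alpha_{-1}P=e^{-i\pi\alpha/2}g_++e^{i\pi\alpha/2}g_-.
\]
The determinant of this system is $2i\sin\pi\alpha\ne0$. Hence $\|g_\pm\|_p\lesssim\|D^\alpha_1P\|_p+\|D^\alpha_{-1}P\|_p$.

The Poisson integral $U$ of $g_+$ belongs to the analytic Hardy space $H^2$ of the upper half-plane. Therefore $|U|^{p/2}$ is majorized by the Poisson integral of $|g_+|^{p/2}$. The maximal theorem in $L_2$ now gives $\|g_+\|_{\mathrm H^p}\lesssim\|g_+\|_p$. The same applies to $\overline{g_-}$. Since $|D|^\alpha P=g_++g_-$, one inequality follows. The other holds because $e^{\pm i\pi\alpha\operatorname{sgn}\xi/2}$ are Mikhlin multipliers.
\end{proof}

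Let now $P\in L_p(\R^d)$ be band-limited. For $z\in\zeta^\perp$ put $P_z(y)=P(z+y\zeta)$. For almost every $z$ this is a band-limited function in $L_p(\R)$, and $(D^\alpha_{\pm\zeta}P)_z=D^\alpha_{\pm1}P_z$ by \eqref{kappa}. So, under the hypotheses of Lemma \ref{hardy},
\begin{equation}\label{lines}
\int_{\zeta^\perp}\|P_z\|^p_{\dot F^\alpha_{p,2}(\R)}\,dz\asymp\|D^\alpha_\zeta P\|_p^p+\|D^\alpha_{-\zeta}P\|_p^p.
\end{equation}

\begin{prop}\label{mono}
Let $\alpha$ be admissible, and suppose that $p\ge1$ or $\alpha\notin\N$. Then for band-limited $P\in L_p$, for $f\in L_p$, and for all $t>0$ and $\lambda\ge1$,
\begin{equation}\label{monoeq}
\omega_\alpha(P,t)_p\lesssim t^\alpha N(P),\qquad \omega_\alpha(f,\lambda t)_p\lesssim\lambda^\alpha\omega_\alpha(f,t)_p.
\end{equation}
\end{prop}

For $p\ge1$ this is classical. For $p<1$ it improves the factor $\lambda^{\alpha+d(1/p-1)}$ in \cite{KT1}.

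\begin{proof}
Let $\eta\in C_c^\infty(-\pi,\pi)$ be equal to $1$ near $0$, and set
\[
m_1(v)=\eta(v)e^{i\alpha v}(1-e^{-iv})^\alpha(iv)^{-\alpha},\qquad m_2(v)=(1-\eta(v))(iv)^{-\alpha}.
\]
Comparing symbols gives
\begin{equation}\label{split}
t^{-\alpha}\Delta^\alpha_{t\zeta}P=m_1(t\zeta\cdot D)D^\alpha_\zeta P+\Delta^\alpha_{t\zeta}\,m_2(t\zeta\cdot D)D^\alpha_\zeta P.
\end{equation}
Both $m_1$ and $m_2$ are Fourier transforms of functions in $L_1(\R)$, which settles the first inequality for $p\ge1$. Both are also Mikhlin multipliers. For $p<1$ we apply them on each line parallel to $\zeta$. There $\|D^\alpha_1P_z\|_{\mathrm H^p}\lesssim\|P_z\|_{\dot F^\alpha_{p,2}}$, and \eqref{lines} gives the first inequality.

For the second we may take $t=1$, by dilation. Then \eqref{real1} gives
\[
\omega_\alpha(f,\lambda)_p\lesssim\|f-P_0\|_p+\lambda^\alpha N(P_0)\lesssim\lambda^\alpha\omega_\alpha(f,1)_p.\qedhere
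\]
\end{proof}

\subsection{Embeddings in several variables}

\begin{thm}\label{core}
Let $0<p\le1$ and let $\alpha\notin\N$ be admissible. For band-limited $P\in L_p(\R^d)$,
\begin{equation}\label{core1}
\|(2^{j\alpha}E_j(P)_p)_j\|_{\ell_2}\lesssim N(P).
\end{equation}
If $p<p_1<\infty$ and $s=\alpha-d/p+d/p_1>0$, then also
\begin{equation}\label{core2}
\|(2^{js}E_j(P)_{p_1})_j\|_{\ell_p}\lesssim N(P).
\end{equation}
\end{thm}

Step 3 below is a Jawerth embedding for spaces defined by differences; compare \cite{HN}. We prove it by rearrangements, in the spirit of Kolyada's work.

\begin{proof}
Fix an integer $m>\alpha$ and put
\begin{align*}
V_tP(x)&=\Big(t^{-d}\int_{|h|\le t}|\Delta^m_hP(x)|^p\,dh\Big)^{1/p},\\
G(x)&=\Big(\int_0^\infty\big(t^{-\alpha}V_tP(x)\big)^2\frac{dt}t\Big)^{1/2}.
\end{align*}

\textsc{Step 1:} We show that $\|G\|_p\lesssim N(P)$. Let
\[
G_\zeta(x)=\Big(\int_0^\infty\Big(t^{-\alpha-1}\int_0^t|\Delta^m_{y\zeta}P(x)|\,dy\Big)^2\frac{dt}t\Big)^{1/2}.
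\]
Consider first $d=1$, with the outer integral restricted to $(0,1)$. Since $\alpha>1/p-1$, the characterization of $F^\alpha_{p,2}(\R)$ by means of differences bounds the $L_p$-norm of this expression by
\[
\|P\|_{F^\alpha_{p,2}(\R)}\asymp\|P\|_p+\|P\|_{\dot F^\alpha_{p,2}(\R)};
\]
see \cite[2.5.11]{T1} and \cite[2.3.3, 3.5.3]{T2}. Apply this to $P(\lambda\,\cdot)$ and let $\lambda\to\infty$. This restores the full integral and removes the term $\|P\|_p$.

In any dimension, \eqref{lines} now gives $\|G_\zeta\|_p\lesssim N(P)$. By polar coordinates and Jensen's inequality,
\[
V_tP(x)^p\le\int_{|\zeta|=1}\Big(\frac1t\int_0^t|\Delta^m_{y\zeta}P(x)|\,dy\Big)^pd\zeta .
\]
Minkowski's inequality in $L_{2/p}(dt/t)$ yields $G^p\le\int_{|\zeta|=1}G_\zeta^p\,d\zeta$. Integration in $x$ proves the claim.

\textsc{Step 2:} We use the identity
\[
\Delta^m_hP(x)=\sum_{i=1}^m(-1)^i\binom mi\big[\Delta^m_{iy}P(x+ih)-\Delta^m_{h+iy}P(x)\big],
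\]
see \cite[Chapter 6]{DL}. Averaging its $p$-th power over $|y|\le t$, we obtain
\begin{equation}\label{point}
|\Delta^m_hP(x)|\lesssim\sum_{i=0}^mV_{(m+1)t}P(x+ih),\qquad|h|\le t.
\end{equation}
Hence $\omega_m(P,t)_p\lesssim\|V_{(m+1)t}P\|_p$. Since $p\le2$, Minkowski's inequality gives
\[
\int_0^\infty\big(t^{-\alpha}\omega_m(P,t)_p\big)^2\frac{dt}t\lesssim\|G\|_p^2 .
\]
With \eqref{jack} and Step 1, this proves \eqref{core1}.

\textsc{Step 3:} As $V_tP\lesssim V_\tau P$ for $t\le\tau\le2t$, we have $V_tP\lesssim t^\alpha G$. Fix $|h|\le t$, and put $g=\Delta^m_hP$ and $\widetilde G=\sum_{i=0}^mG(\cdot+ih)$. By \eqref{point}, and because $g$ is a linear combination of translates of $P$,
\begin{equation}\label{two}
|g|\lesssim t^\alpha\widetilde G,\qquad V_\tau g\lesssim\tau^\alpha\widetilde G\quad\text{for all }\tau>0.
\end{equation}

Let $g^*$ be the non-increasing rearrangement of $g$, and let $v>0$ and $A>1$. Choose $\tau$ so that the ball $\{|y|\le\tau\}$ has measure $2mAv$. The set $\{|g|>g^*(Av)\}$ has measure at most $Av$. So for each $x$, the points $y$ of the ball with
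\[
|g(x+iy)|\le g^*(Av),\qquad i=1,\dots,m,
\]
fill at least half of it. One of these points satisfies $|\Delta^m_yg(x)|\lesssim V_\tau g(x)$. Expanding $\Delta^m_yg(x)$ and using \eqref{two}, we get
\[
|g(x)|\le2^mg^*(Av)+C_Av^{\alpha/d}\widetilde G(x).
\]
Pass to rearrangements, and use the first bound in \eqref{two} when $v^{1/d}>t$. This gives
\[
g^*(v)\le2^mg^*(Av)+C_A\min\{v^{1/d},t\}^\alpha\,\widetilde G^*(v).
\]
Now take $L_{p_1}(0,\infty)$ quasi-norms. We have $\|g^*(A\,\cdot)\|_{p_1}=A^{-1/p_1}\|g\|_{p_1}$, and this is finite by \eqref{nik}. So for large fixed $A$ the first term can be absorbed. Since $\widetilde G^*(v)\le(m+1)G^*(v/(m+1))$, we arrive at
\[
\omega_m(P,t)_{p_1}^{p_1}\lesssim\int_0^\infty\big(\min\{v^{1/d},t\}^\alpha G^*(v)\big)^{p_1}dv .
\]

Let $c_l=2^{-ld/p}G^*(2^{-ld})$ for $l\in\mathbb Z$, so that $\|c\|_{\ell_p}\lesssim\|G\|_p$. Put $\theta=d/p-d/p_1$. Discretizing the integral and using $\ell_p\subset\ell_{p_1}$, we find
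\[
\big(2^{js}\omega_m(P,2^{-j})_{p_1}\big)^p\lesssim\sum_{l\le j}2^{(l-j)\theta p}c_l^p+\sum_{l>j}2^{(j-l)sp}c_l^p .
\]
Summing over $j$ and using \eqref{jack} and Step 1 proves \eqref{core2}.
\end{proof}

\begin{rem}
Both signs of the step are essential. Let $d=1$, $\alpha\notin\N$ and $\widehat\Phi=(1+i\xi)^{-\alpha}$. Then $D^\alpha_1\Phi$ is a finite measure, so \eqref{split} gives $\|\Delta^\alpha_h\Phi\|_1\lesssim h^\alpha$ for $h>0$. But $2^{j\alpha}\|\varphi_j(D)\Phi\|_1\asymp1$, so $\Phi\notin B^\alpha_{1,2}$. By Proposition \ref{out} below, $\Phi\notin\Lip^{(\alpha,0)}_{1,\infty}$.

Thus for non-integer $\alpha$ the often quoted bound $\omega_\alpha(f,t)_1\lesssim t^\alpha\|f^{(\alpha)}\|_1$ is valid only for the one-sided modulus, in which $0<h\le t$. This bound is used in \cite[Theorem 9.7]{DHT} to show that the loss in \eqref{old3} is sharp on the circle. For non-integer orders, that result and the saturation theorem of \cite{KL} should be read as statements about the one-sided modulus. Their analogues on $\R$ for the modulus defined above fail, by Theorem \ref{main} and \eqref{monoeq}.
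\end{rem}

\section{Embeddings between Lipschitz and Besov spaces}

For Lipschitz spaces with $1<p<\infty$, the next two propositions correspond to the embeddings with truncated Besov spaces in \cite{DT2}.

\subsection{Embeddings into Lipschitz spaces}

\begin{prop}\label{in}
Let $p_0\le p$ and $s=\alpha+d/p_0-d/p$. Put $u=\min\{p,2\}$ if $p_0=p<\infty$, and $u=\bar p$ otherwise. If $g_j\in\B_j\cap L_{p_0}$ and $a_j=2^{js}\|g_j\|_{p_0}$, then
\[
\Big\|\sum_jg_j\Big\|_{\Lip^{(\alpha,-b)}_{p,q}}\lesssim\|a\|_{\lambda_u(b,q)}.
\]
\end{prop}

\begin{proof}
Let $A_n=\|(a_j)_{j\le n}\|_{\ell_u}$. By \eqref{nik}, $\|g_j\|_p\lesssim2^{-j\alpha}a_j$. We claim that
\[
\Big\|\sum_{j\le n}g_j\Big\|_{\alpha,p}\lesssim A_n .
\]
If $p\le1$ or $p=\infty$, then $u=\min\{p,1\}$, and the claim follows from Bernstein's inequality and the $u$-triangle inequality. If $1<p<\infty$, we may assume $p_0\ge1$ by \eqref{nik}, and the claim follows from \eqref{besdec} and \eqref{class}.

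Moreover, $2^{n\alpha}\|\sum_{j>n}g_j\|_p\lesssim a_n^\sharp\le A_n^\sharp$. Hence \eqref{real2} gives $w_n(\sum g_j)\lesssim A^\sharp_n$. It remains to apply \eqref{disc} and Lemma \ref{seq}(i).
\end{proof}

\subsection{Embeddings of Lipschitz spaces}

\begin{prop}\label{out}
Let $X=\Lip^{(\alpha,-b)}_{p,q}$, $p\le p_1\le\infty$ and $s=\alpha-d/p+d/p_1$. Let $Y=\ell(b,q)$ if $X$ is singular. If $X$ is regular, let $Y=\lambda_u(b,q)$, where $u$ is the entry $u_0$ of the table for $(\alpha_0,p_0)=(\alpha,p)$.
\begin{enumerate}[\upshape(i)]
\item If $s>0$, every $f\in X$ can be written as $f=\sum g_j$, $g_j\in\B_j$, with
\[
\|(2^{js}\|g_j\|_{p_1})\|_Y\lesssim\|f\|_X.
\]
\item If $p_1\ge1$ and $\alpha>d(1/p-1)$, this estimate holds with $g_j=\varphi_j(D)f$, whatever the sign of $s$.
\end{enumerate}
\end{prop}

\begin{proof}
If $p_1>p$, then \eqref{nik} allows us to replace $p_1$ by any exponent in $(p,p_1]$. So in this case we may assume that $p_1<\infty$ and $s>0$, keeping $p_1\ge1$ in (ii). If $p=1$ and $d\ge2$, we may also assume $p_1<d/(d-1)$.

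Write $w=w(f)$. By \eqref{nik} and \eqref{real1}, $\|P_{j+1}-P_j\|_{p_1}\lesssim2^{-js}w_j$. Therefore
\begin{equation}\label{tail}
2^{ns}\|f-P_n\|_{p_1}\lesssim w_n^\sharp,\qquad\|f\|_{p_1}\lesssim w_0^\sharp .
\end{equation}
Put $e_j(f)=2^{js}E_j(f)_{p_1}$. We show that $\|e(f)\|_Y\lesssim\|f\|_X$. If $X$ is singular, this follows from \eqref{tail} and Lemma \ref{seq}(i).

Let $X$ be regular. Then every band-limited $P\in L_p$ satisfies
\[
\|e(P)\|_{\ell_u}\lesssim\|P\|_{\alpha,p}.
\]
Indeed, this is \eqref{class} for $1<p<\infty$. It is Theorem \ref{core} for $p\le1$ and $\alpha\notin\N$. It is \eqref{kol} for $p=1<p_1$, $\alpha\in\N$ and $d\ge2$. In the remaining cases $u=\infty$, and it follows from \eqref{tail} applied to $P$, together with \eqref{monoeq}.

Since $E_j(f)_{p_1}\lesssim E_j(P_n)_{p_1}+\|f-P_n\|_{p_1}$, we deduce
\[
\|(e_j(f))_{j\le n}\|_{\ell_u}\lesssim\|P_n\|_{\alpha,p}+2^{ns}\|f-P_n\|_{p_1}\lesssim w_n^\sharp .
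\]
Lemma \ref{seq}(i) gives $\|e(f)\|_Y\lesssim\|f\|_X$.

For (i), let $g_j$ be the differences of consecutive near-best approximants of $f$ in $L_{p_1}$. In both (i) and (ii), $\|g_j\|_{p_1}\lesssim E_{j-3}(f)_{p_1}$ for $j\ge3$, and $\|g_j\|_{p_1}\lesssim\|f\|_{p_1}$ for $j\le2$. This completes the proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Let $p_0\le p_1$. Suppose first that $\sigma_0>\sigma_1$. We use Proposition \ref{out} if $X_0$ is a Lipschitz space, and \eqref{besdec} with \eqref{nik} if it is a Besov space. Either way $f=\sum g_j$ with $\|g_j\|_{p_1}\lesssim2^{-j(\alpha_1+\varepsilon)}\|f\|_{X_0}$ for some $\varepsilon>0$. If $\alpha_1\le0$, we have $g_j=\varphi_j(D)f$. Hence $\|f\|_{X_1}\lesssim\|f\|_{X_0}$, by the definition of $X_1$, by \eqref{besdec}, or by Proposition \ref{in}.

Now suppose that $\sigma_0=\sigma_1$ and $Y_0\emb Y_1$, with $Y_i$ as in \eqref{Y}. If $X_0$ is a Besov space, combine \eqref{besdec} with Proposition \ref{in}. If $X_1$ is a Besov space, combine Proposition \ref{out} with \eqref{besdec} or with the definition of $X_1$.

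Let both be Lipschitz spaces. If $p_0<p_1$ and rule (c) does not apply, choose $p_0<p_2<p_1$. Proposition \ref{out} decomposes $f$ in $L_{p_2}$, and Proposition \ref{in} applies to this decomposition.

If $p_0=p_1$, then $\|f\|_{X_i}\asymp\|w(f)\|_{Y_i}$ for $i=0,1$, which gives the embedding. For singular spaces this equivalence is \eqref{disc}. For regular spaces it holds because $\max_{j\le n}w_j\lesssim w_n$, by \eqref{monoeq}.

The last case is $d=1$, $p_0=1$, $p_1=\infty$, $\alpha_0\in\N$. It reduces to the case $p_0=p_1$ through the embedding $\Lip^{(k+1,-b)}_{1,q}(\R)\emb\Lip^{(k,-b)}_{\infty,q}(\R)$, $k\in\N$, of \cite[Theorem 5.8]{DHT}.
\end{proof}

\subsection{The sharp Ulyanov inequality}

\begin{cor}\label{uly}
Let $0<p\le1$, $p<p_1\le\infty$ and $\theta=d/p-d/p_1$. Suppose that $\alpha\notin\N$ is admissible for $p$ and that $\alpha-\theta$ is admissible for $p_1$. Then for $f\in L_p$ and $t>0$,
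\[
\omega_{\alpha-\theta}(f,t)_{p_1}\lesssim\Big(\int_0^t\big(\tau^{-\theta}\omega_\alpha(f,\tau)_p\big)^{\bar p_1}\frac{d\tau}\tau\Big)^{1/\bar p_1}.
\]
\end{cor}

For these orders, the inequality of \cite{KT1} has an extra factor $\tau^{-d(1/p-1)}$ under the integral when $p<1$. When $p=1$ it has an extra logarithm, unless $d=1$ and $p_1=\infty$.

\begin{proof}
By dilation, take $t=1$. The sufficiency part of Theorem \ref{main} gives $\Lip^{(\alpha,0)}_{p,\infty}\emb\Lip^{(\alpha-\theta,0)}_{p_1,\infty}$. Apply this to $P_0(\lambda\,\cdot)$ with step $1/\lambda$, use \eqref{monoeq}, and let $\lambda\to\infty$. With \eqref{real1} we obtain
\[
\omega_{\alpha-\theta}(P_0,1)_{p_1}\lesssim N_{\alpha,p}(P_0)\lesssim\omega_\alpha(f,1)_p .
\]
Next, writing $f-P_0=\sum_j(P_{j+1}-P_j)$, we have
\[
\|f-P_0\|_{p_1}\lesssim\|(2^{j\theta}E_j(f)_p)_j\|_{\ell_{\bar p_1}}.
\]
This follows from \eqref{nik} if $p_1\le1$ or $p_1=\infty$. Otherwise it follows from \eqref{nik}, \eqref{besdec} and $B^{d-d/p_1}_{1,p_1}\emb L_{p_1}$. Finally apply \eqref{jack}, and use \eqref{monoeq} to replace the sum by the integral.
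\end{proof}

\section{Characterization via the Fourier transform}

The next result extends \cite[Theorem 6.1]{DHT} to $p\le1$.

\begin{thm}\label{LP}
Let $0<p\le1$, $\alpha\notin\N$ and $\alpha>d(1/p-1)$. Put
\[
A_n(f)=\Big\|\Big(\sum_{j\le n}2^{2j\alpha}|\varphi_j(D)f|^2\Big)^{1/2}\Big\|_p .
\]
Then $\|f\|_{\Lip^{(\alpha,-b)}_{p,q}}\asymp\|A(f)\|_{\ell(b,q)}$. In particular, $\Lip^{(\alpha,0)}_{p,\infty}=F^\alpha_{p,2}$.
\end{thm}

\begin{proof}
Since $\alpha>d(1/p-1)$, the space $F^\alpha_{p,2}$ has the Fubini property \cite[Theorem 4.4]{T3}. That is, its quasi-norm is equivalent to the sum, over the coordinate directions, of the $L_p(\R^{d-1})$-norms of the $F^\alpha_{p,2}(\R)$-norms on lines. By rotation invariance and \eqref{lines},
\[
\|P\|_{\alpha,p}\asymp\|P\|_{F^\alpha_{p,2}}\qquad\text{for band-limited }P\in L_p.
\]

Let $f\in\Lip^{(\alpha,-b)}_{p,q}$. The series $f=P_n+\sum_{l\ge n}(P_{l+1}-P_l)$ converges in $L_1$, by \eqref{nik}. For $g\in\B_{l+1}$ and $j\le l$, the convolution inequality for band-limited functions \cite[1.5.3]{T1} gives
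\[
\|\varphi_j(D)g\|_p\lesssim2^{(l-j)d(1/p-1)}\|g\|_p.
\]
With \eqref{real1}, it follows that
\[
A_n(f)^p\lesssim w_n(f)^p+\sum_{l\ge n}\big(2^{(n-l)(\alpha-d(1/p-1))}w_l(f)\big)^p .
\]
Thus $A_n(f)\lesssim w(f)^\sharp_n$.

Conversely, $\|S_nf\|_{F^\alpha_{p,2}}\lesssim A_n(f)$ by the vector-valued multiplier theorem \cite[1.6.3]{T1}, and $2^{j\alpha}\|\varphi_j(D)f\|_p\le A_j(f)$. So \eqref{real2} with $P=S_nf$ gives $w_n(f)\lesssim A(f)_n^\sharp$. Lemma \ref{seq}(i) finishes the proof.
\end{proof}

\section{Optimality}

\subsection{Sums of bumps}
Throughout, $a$ is a finitely supported non-negative sequence. Fix a nonzero $\phi_0\in\mathcal S$ with spectrum in $\{3/4<|\xi|<1\}$. Given a function $\phi$, a number $\sigma$ and points $x_j\in\R^d$, put
\begin{equation}\label{bumps}
f=\sum_ja_j2^{-j\sigma}\phi\big(2^j(\cdot-x_j)\big).
\end{equation}

\begin{lem}\label{low}
Let $X$ be $B^{\alpha,-b}_{p,q}$ or $\Lip^{(\alpha,-b)}_{p,q}$, and let $\sigma=\alpha-d/p$. Let $\phi$ be either $\phi_0$ or a nonzero bounded function with compact support. Denote by $M(a)$ the supremum of $\|f\|_X$ over all choices of the points $x_j$.
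\begin{enumerate}[\upshape(i)]
\item $M(a)\gtrsim\|a\|_{\ell(b,q)}$.
\item Suppose that $X$ is a Lipschitz space, and that $\phi\in B^\alpha_{1,1}$ if $p<\infty$ and $\phi\in B^\alpha_{\infty,1}$ if $p=\infty$. Then $M(a)\gtrsim\|a\|_{\lambda_{\bar p}(b,q)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mathbf e=(1,0,\dots,0)$. Take $x_j=jR\mathbf e$ and let $R\to\infty$. For fixed $h$ and admissible $\nu$,
\begin{equation}\label{far}
\|\Delta^\nu_hf\|_p\longrightarrow\big\|\big(a_j2^{-j\alpha}\|\Delta^\nu_{2^jh}\phi\|_p\big)_j\big\|_{\ell_p}.
\end{equation}

(i) Take $h=2^{-n}\mathbf e$ and keep only the term $j=n$. We have $\Delta^\nu_{\mathbf e}\phi\neq0$, because the symbol of $\Delta^\nu_{\mathbf e}$ is nonzero almost everywhere. Fatou's lemma proves (i) for the quasi-norms \eqref{disc} and \eqref{besmod}. For Besov spaces with $p\ge1$, argue in the same way with $\varphi_n(D)$ in place of $\Delta^\nu_h$. Here we use that $\widehat\phi$ does not vanish identically on $\{3/4<|\xi|<1\}$.

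(ii) As $t\to0+$, we have $t^{-\alpha}\Delta^\alpha_{t\mathbf e}\phi\to D^\alpha_{\mathbf e}\phi\ne0$. The convergence is in $L_1$ if $p<\infty$ and uniform if $p=\infty$. Indeed, it holds for each piece $\varphi_j(D)\phi$, and \eqref{monoeq} with Bernstein's inequality provides a summable majorant.

Let $p<\infty$. Convergence in $L_1$ and convergence in $L_p$ both imply convergence in measure. So there is $t_0\in(0,1]$ with $\|\Delta^\alpha_{t\mathbf e}\phi\|_p\gtrsim t^\alpha$ for $t\le t_0$. Taking $h=t_02^{-n}\mathbf e$ in \eqref{far} gives $\liminf_R w_n(f)\gtrsim\|(a_j)_{j\le n}\|_{\ell_p}$, and Fatou's lemma applies.

Let $p=\infty$. Choose $y$ with $c=D^\alpha_{\mathbf e}\phi(y)\ne0$, and this time take $x_j=-2^{-j}y$. Put $\Theta(t)=c^{-1}t^{-\alpha}\Delta^\alpha_{t\mathbf e}\phi(y)$. Then $|\Theta(t)|\lesssim t^{-\alpha}$, and $\operatorname{Re}\Theta(t)\ge1/2$ for $t\le t_0$, with some $t_0\in(0,1]$. Also
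\[
t^{-\alpha}\Delta^\alpha_{t\mathbf e}f(0)=c\sum_ja_j\Theta(2^jt).
\]
With $t=t_02^{-n}$ we obtain $\sum_{j\le n}a_j\lesssim w_n(f)+a_n^\sharp$. Take $\ell(b,q)$ quasi-norms, and use Lemma \ref{seq}(i) and part (i).
\end{proof}

\subsection{Necessity in Theorem \ref{main}}
Assume that $X_0\emb X_1$. The functions $\phi_0(\varepsilon\,\cdot)$, $0<\varepsilon<1$, have $X_i$-norm equivalent to $\varepsilon^{-d/p_i}$. Hence $p_0\le p_1$. Next apply Lemma \ref{low}(i) to $X_1$, with $\phi=\phi_0$ and $a$ the $j$-th unit vector. This gives $(1+j)^{-b_1}\lesssim2^{j(\sigma_0-\sigma_1)}(1+j)^{|b_0|}$. Hence $\sigma_0\ge\sigma_1$.

From now on let $\sigma_0=\sigma_1=\sigma$. By Lemma \ref{seq}, it suffices to prove $\|a\|_{Y_1}\lesssim\|a\|_{Y_0}$.

\medskip
\textsc{Case 1: smooth bumps.} Take $\phi=\phi_0$ in \eqref{bumps}, with arbitrary $x_j$. If $X_0$ is a Besov space, then $\|f\|_{X_0}\lesssim\|a\|_{\ell(b_0,q_0)}$. If $X_0$ is a Lipschitz space, then Proposition \ref{in}, used with an exponent smaller than $p_0$, gives $\|f\|_{X_0}\lesssim\|a\|_{\lambda_{\bar p_0}(b_0,q_0)}$. Together with Lemma \ref{low}, this settles the following situations:
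\begin{itemize}
\item $X_0$ is a Besov space and $u_1=\bar p_1$;
\item $X_0$ is a regular Lipschitz space with $u_0=p_0<\infty$, and rule (c) does not apply;
\item rule (c) applies. Here $\bar p_0=\bar p_1$, and we use the observation following \eqref{Y}.
\end{itemize}
What remains are the singular spaces $X_0$, the entries $u_0=\infty$ of the table, and the entries $u_0=2>p_0$ and $u_1=2<p_1$.

\medskip
\textsc{Case 2: $X_0$ is singular.} Write $k=\alpha_0$. Let $\phi$ be the box spline with $k+d-1$ directions, any $d$ of which are linearly independent \cite[Chapter I]{BHR}. It is nonzero, has compact support, and belongs to $W^{k-1}_\infty$. Off a finite union of hyperplanes it is locally a polynomial of degree at most $k-1$.

So for $|h|\le1$ we have $|\Delta^k_h\phi|\lesssim|h|^{k-1}$, and $\Delta^k_h\phi$ vanishes outside a set of measure $O(|h|)$. Therefore
\[
\omega_k(\phi,t)_p\lesssim\min\{1,t^{k-1+1/p}\},\qquad 0<p\le\infty .
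\]
Since $p_0<1$, for any choice of the $x_j$ we get
\[
w_n(f)^{p_0}\lesssim\sum_j\big(a_j\min\{2^{(n-j)k},2^{(j-n)(1/p_0-1)}\}\big)^{p_0}\lesssim(a_n^\sharp)^{p_0}.
\]
Thus $\|f\|_{X_0}\lesssim\|a\|_{\ell(b_0,q_0)}$.

If $X_1$ is a Besov space, or if $p_1=p_0$, Lemma \ref{low}(i) completes this case. Otherwise $\alpha_1<k$, so $\phi\in B^k_{1,\infty}\subset B^{\alpha_1}_{1,1}$. If $p_1=\infty$, then $\alpha_1=k-d/p_0<k-1$, so $\phi\in B^{\alpha_1}_{\infty,1}$. Hence Lemma \ref{low}(ii) applies.

\medskip
For the next two cases we note a consequence of \eqref{kappa}. Let $g\in\B_j$ and $|g|\le|\psi|$, where $\psi\in\mathcal S$ is fixed. Then for any fixed $L$,
\begin{equation}\label{decay}
|D^\alpha_\zeta g(x)|\lesssim2^{j\alpha}(1+|x\cdot\zeta|)^{-1-\alpha}(1+|x-(x\cdot\zeta)\zeta|)^{-L}.
\end{equation}
To see this, split the integral in \eqref{kappa} at $|y|=2^{j-1}|x\cdot\zeta|$.

\medskip
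\textsc{Case 3: $p_0=p_1=\infty$ and $X_1$ is a Besov space.} Write $\alpha=\alpha_0=\alpha_1$. Take $\phi=\phi_0$ and $x_j=j\mathbf e$. Then $\varphi_j(D)f$ is the $j$-th term of \eqref{bumps}, so $\|f\|_{X_1}\asymp\|a\|_{Y_1}$. By \eqref{decay}, $|D^\alpha_\zeta\phi_0(x)|\lesssim(1+|x|)^{-1-\alpha}$. Since $\sum_j(1+|x-j\mathbf e|)^{-1-\alpha}\lesssim1$, it follows that $\|S_nf\|_{\alpha,\infty}\lesssim\max_{j\le n}a_j$. Now \eqref{real2} gives
\[
w_n(f)\lesssim\max_{j\le n}a_j+a_n^\sharp,
\]
and so $\|f\|_{X_0}\lesssim\|a\|_{\lambda_\infty(b_0,q_0)}$.

\medskip
\textsc{Case 4: $u_0=2>p_0$ or $u_1=2<p_1$.} Here $p_0=p_1=p$, $\alpha_0=\alpha_1=\alpha$, and one of the spaces is a Besov space. As in \cite{DHT}, we use lacunary series. Let $\psi\in\mathcal S$ be nonzero with spectrum in $\{|\xi|<1/8\}$, and put
\[
f=\sum_jg_j,\qquad g_j(x)=a_j2^{-j\alpha}\psi(x)\exp\big(\tfrac78\,i\,2^jx\cdot\mathbf e\big).
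\]
Then $\varphi_j(D)f=g_j$, so $\|f\|_{B^{\alpha,-b}_{p,q}}\asymp\|a\|_{\ell(b,q)}$ for $p\ge1$. The lower bound persists for $p<1$. Indeed, let $1=\vartheta/p+(1-\vartheta)/2$. H\"older's inequality in \eqref{besmod} gives
\[
\|f\|_{B^{\alpha,-b}_{1,q}}\lesssim\|f\|^\vartheta_{B^{\alpha,-b}_{p,q}}\|f\|^{1-\vartheta}_{B^{\alpha,-b}_{2,q}}.
\]

If $u_1=2<p<\infty$, the Littlewood--Paley theorem and \eqref{real1} give
\[
\|(a_j)_{j\le n}\|_{\ell_2}\asymp\|S_nf\|_{H^\alpha_p}\lesssim\|P_n\|_{H^\alpha_p}+2^{n\alpha}\|f-P_n\|_p\lesssim w_n(f).
\]
Hence $\|a\|_{Y_1}\lesssim\|f\|_{X_1}\lesssim\|f\|_{X_0}\asymp\|a\|_{Y_0}$.

If $u_0=2>p$, then $\alpha>1/p-1$. So for large $L$ the weight in \eqref{decay} belongs to $L_p$, uniformly in $\zeta$. The inequality $\|g\|_p\lesssim\|g\|_{F^0_{p,2}}$ holds for $g\in L_2$ and all $0<p<\infty$, see \cite[2.5.8]{T1}. It yields
\[
\|D^\alpha_\zeta S_nf\|_p\lesssim\Big\|\Big(\sum_{j\le n}|D^\alpha_\zeta g_j|^2\Big)^{1/2}\Big\|_p\lesssim\|(a_j)_{j\le n}\|_{\ell_2}.
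\]
The same bound holds for $\|S_nf\|_p$. By \eqref{real2}, $\|f\|_{X_0}\lesssim\|a\|_{\lambda_2(b_0,q_0)}$, as required.

\medskip
\textsc{Case 5: $p_0=1$, $\alpha_0=k\in\N$ and $u_0=\infty$, outside rule (c).} Here $d=1$ or $p_1=1$. Replace $a_j$ by $\max_{i\le j}a_i$. This leaves $\|a\|_{Y_0}$ unchanged and does not decrease $\|a\|_{Y_1}$. So we may assume that $a$ is non-decreasing and eventually constant.

On $\R$ let $\widehat\Phi=(1+i\xi)^{-k}$, and put $\Phi_0=\Phi$ and $\Phi_j=\Phi-S_{j-1}\Phi$ for $j\ge1$. With $a_{-1}=0$, define
\[
F=\sum_ja_j\varphi_j(D)\Phi=\sum_j(a_j-a_{j-1})\Phi_j,\qquad f=F\otimes\psi .
\]
Here $\psi\in\mathcal S(\R^{d-1})$ is nonzero with spectrum in $\{|\xi'|<1/100\}$; it is omitted if $d=1$.

The derivatives of $\Phi_j$ of order at most $k$ are measures of uniformly bounded variation, and $\|\Phi_j\|_1\lesssim2^{-jk}$. Hence $\omega_k(\Phi_j\otimes\psi,t)_1\lesssim\min\{t^k,2^{-jk}\}$. Since $a_j-a_{j-1}\ge0$, we get
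\[
w_n(f)\lesssim a_n+\sum_{j>n}2^{(n-j)k}a_j\lesssim a_n^\sharp .
\]
Therefore $\|f\|_{X_0}\lesssim\|a\|_{Y_0}$.

For the lower bound, take a nonzero $\chi\in C_c^\infty(0.8,0.9)$, acting in the first variable. Then
\[
\chi(2^{-j}D_1)\varphi_j(D)f=a_j\big(\chi(2^{-j}D)\Phi\big)\otimes\psi .
\]
By scaling, $\|\chi(2^{-j}D)\Phi\|_p\asymp2^{-j(k-1+1/p)}$ for $1\le p\le\infty$. Consequently
\begin{equation}\label{last}
2^{j(\sigma+d/p)}\|\varphi_j(D)f\|_p\gtrsim a_j\qquad\text{if $d=1$ or $p=1$}.
\end{equation}
If $X_1$ is a Besov space, \eqref{last} with $p=p_1$ gives $\|f\|_{X_1}\gtrsim\|a\|_{Y_1}$. Otherwise $d=1$ and $1<p_1<\infty$. In that case apply Proposition \ref{out}(ii) to $X_1$ with target exponent $\infty$, and use \eqref{last} with $p=\infty$. This gives $\|f\|_{X_1}\gtrsim\|a\|_{\lambda_{p_1}(b_1,q_1)}=\|a\|_{Y_1}$.

These cases cover rules (a)--(c) and all entries of the table. The proof of Theorem \ref{main} is complete. \qed

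\begin{thebibliography}{99}

\bibitem{BHR} C. de Boor, K. H\"ollig, S. Riemenschneider, \emph{Box Splines}, Springer, 1993.

\bibitem{BW} H. Br\'ezis, S. Wainger, A note on limiting cases of Sobolev embeddings and convolution inequalities, \emph{Comm. Partial Differential Equations} 5 (1980), 773--789.

\bibitem{CD} F. Cobos, \'O. Dom\'inguez, On Besov spaces of logarithmic smoothness and Lipschitz spaces, \emph{J. Math. Anal. Appl.} 425 (2015), 71--84.

\bibitem{DL} R. A. DeVore, G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{DHT} \'O. Dom\'inguez, D. D. Haroske, S. Tikhonov, Embeddings and characterizations of Lipschitz spaces, arXiv:1911.08369. Statement numbers refer to the 2019 preprint.

\bibitem{DT1} \'O. Dom\'inguez, S. Tikhonov, Sobolev embeddings, extrapolations, and related inequalities, arXiv:1909.12818.

\bibitem{DT2} \'O. Dom\'inguez, S. Tikhonov, Truncated smooth function spaces, \emph{Trans. Amer. Math. Soc.} (2024); arXiv:2211.01529.

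\bibitem{Fr} J. Franke, On the spaces $F^s_{pq}$ of Triebel--Lizorkin type: pointwise multipliers and spaces on domains, \emph{Math. Nachr.} 125 (1986), 29--68.

\bibitem{Ha} D. D. Haroske, On more general Lipschitz spaces, \emph{Z. Anal. Anwend.} 19 (2000), 781--799.

\bibitem{HN} L. I. Hedberg, Yu. Netrusov, An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation, \emph{Mem. Amer. Math. Soc.} 188 (2007).

\bibitem{Ja} B. Jawerth, Some observations on Besov and Lizorkin--Triebel spaces, \emph{Math. Scand.} 40 (1977), 94--104.

\bibitem{KL} Yu. Kolomoitsev, T. Lomako, Inequalities in approximation theory involving fractional smoothness in $L_p$, $0<p<1$, arXiv:1811.03515.

\bibitem{KT1} Yu. Kolomoitsev, S. Tikhonov, Properties of moduli of smoothness in $L_p(\R^d)$, \emph{J. Approx. Theory} 257 (2020); arXiv:1907.12788.

\bibitem{KT2} Yu. Kolomoitsev, S. Tikhonov, Hardy--Littlewood and Ulyanov inequalities, \emph{Mem. Amer. Math. Soc.} 271 (2021); arXiv:1711.08163.

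\bibitem{Ko} V. I. Kolyada, On an embedding of Sobolev spaces, \emph{Math. Notes} 54 (1993), 908--922.

\bibitem{T1} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{T2} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem{T3} H. Triebel, \emph{The Structure of Functions}, Birkh\"auser, 2001.

\end{thebibliography}

\end{document}
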